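\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\bz}{\bar\zeta}
\newcommand{\sys}[1]{{\bf [#1]}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ds}{\displaystyle}

\begin{document}
\title{A short proof of the completeness of superintegrability in
two-dimensional constant curvature spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Kalnins, Kress,
Pogosyan and Miller, of the second-order superintegrable potentials on the
complex Euclidean plane and the complex 2-sphere. Written in terms of the
torque, the determining equations have constant coefficients and do not
involve the metric. They reduce to ten linear systems of conics, and the 29
known families arise by choosing a conic of rank two or three in one of
these. Degenerate potentials are included, and every step can be done by hand.
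\end{abstract}

\section{Introduction}

A Hamiltonian system with two degrees of freedom is {\it superintegrable} if
it has three functionally independent constants of the motion. We consider
\[
H=p_x^2+p_y^2+V(x,y)
\]
on the complex Euclidean plane $E_{2,C}$, and
\[
H=J_1^2+J_2^2+J_3^2+V(x,y,z),\qquad x^2+y^2+z^2=1,
\]
on the complex sphere $S_{2,C}$. The constants are required to have the form
$A=A'+U$, where $A'$ is a quadratic form in the momenta and $U$ is a function
of position. All functions are holomorphic and all statements are local.
Kalnins, Kress, Pogosyan and Miller \cite{KKPM} obtained the following
classification, whose labels we keep.

\begin{quote}\it
The Hamiltonian $H$ is superintegrable in this sense if and only if, up to an
isometry and an additive constant, $V$ belongs to one of the families
\sys{E1}--\sys{E20} of Section \ref{plane} or \sys{S1}--\sys{S9} of Section
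\ref{sphere}. No two families are equivalent. If such a $V$ is not constant,
the leading parts $A'$ form a space of dimension three or four. The dimension
is four exactly for the eleven one-parameter families, each of which has a
first-order constant.
\end{quote}

The proof in \cite{KKPM} runs through the separable coordinate systems of
each space and uses computer algebra. Later classifications go through the
St\"ackel transform and the spaces of Koenigs \cite{KKM,DY}, with a separate
theory for one-parameter potentials \cite{KKMP}. A recent treatment by pairs
of determining equations is \cite{REC}. Kress and Sch\"obel \cite{KS} gave a
derivation without computer algebra, for the non-degenerate potentials in the
plane. The corresponding algebraic equations for the sphere were found in
\cite{KSV}, but not solved there.

Here we prove the whole statement for both spaces at once. We use none of
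these results, and assume neither separability nor non-degeneracy. The
argument has three steps. We write the determining equations with constant
coefficients (Section \ref{torque}). We show that the leading parts must
contain one of three special pencils of conics (Section \ref{pencil}). For
each pencil the equations are then integrated directly (Section \ref{solve}).

The passage between plane and sphere by central projection is due to Appell
\cite{APP}. Its homogeneous formulation is Albouy's projective dynamics
\cite{ALB}, which is closely related to Lundmark's cofactor systems
\cite{LUN}. Vollmer \cite{VOL} showed how superintegrable systems pass
between projectively equivalent metrics. Section \ref{torque} is a form of
these ideas. The use of Jacobians in Section \ref{pencil} is modelled on
Kohn's multiplier ideals \cite{KOH}. The contribution of this paper is the
reduction to three pencils and the resulting proof of completeness.

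\section{The torque equations}\label{torque}

Place both spaces in $\mathbb C^3$, with $q=(x,y,1)$ for the plane and
$q=(x,y,z)$ for the sphere. Regard the momentum $p$ as a tangent vector and
put $J=q\times p$. Then $H=C(J)+V$, where $C=J_1^2+J_2^2$ has rank two for the
plane and $C=J_1^2+J_2^2+J_3^2$ has rank three for the sphere.

The leading part of a constant of the motion is a Killing tensor. We use the
standard fact that the second-order Killing tensors of these two spaces are
exactly the quadratic forms $K(J)$ with constant coefficients \cite{THO}. The
letter $K$ will also denote the symmetric matrix of the form, and
$K(\cdot,\cdot)$ its bilinear form.

Hamilton's equations give $\dot q=2p$ and $\dot J=-\tau$, where
$\tau=q\times\operatorname{grad}V$. We call $\tau$ the {\it torque}. It
follows that $K(J)+U_K$ is a constant of the motion if and only if
\begin{equation}\label{dU}
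dU_K=K(\tau,\theta),\qquad \theta=q\times dq .
\end{equation}
In particular $V=U_C$. Conversely, $dU_C=C(\tau,\theta)$ determines a vector
$\tau\in q^\perp$, since $C$ is non-degenerate on $q^\perp$.

Extend $\tau$ off the surface homogeneously with degree $-2$. Writing
$\partial$ for the gradient in $\mathbb C^3$, we have
\begin{equation}\label{hom}
q\cdot\tau=0,\qquad (q\cdot\partial)\tau=-2\tau .
\end{equation}
The form $K(\tau,\theta)=(K\tau\times q)\cdot dq$ is invariant under scaling
and annihilates $q$. So it is closed on the surface if and only if it is
closed in $\mathbb C^3$. For a vector field $Y$ of degree $-2$,
\[
\partial\times(Y\times q)=3Y-q\,(\partial\cdot Y)-2Y-Y=-q\,(\partial\cdot Y).
\]
Hence (\ref{dU}) is solvable exactly when
\begin{equation}\label{BD}
(K\partial)\cdot\tau=\sum_{i,j}K_{ij}e_{ij}=0,\qquad
e_{ij}=\tfrac12(\partial_i\tau_j+\partial_j\tau_i).
\end{equation}
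This is the Bertrand--Darboux condition. Let $\K$ be the space of all
quadratic forms $K$ that satisfy it.

Constant potentials are superintegrable and lie in every family, so we assume
$\tau\ne0$. A constant of the motion with zero leading part is a number.
Superintegrability therefore implies $\dim\K\ge3$. On the other hand,
(\ref{hom}) gives
\begin{equation}\label{eq}
\sum_j e_{ij}q_j=-\tfrac32\tau_i,\qquad \sum_{i,j}e_{ij}q_iq_j=0 .
\end{equation}
If $\dim\K\ge5$, then $(e_{ij})$ is a function times a constant matrix, and
(\ref{eq}) forces $e_{ij}=0$ and $\tau=0$. Thus $\dim\K$ is 3 or 4.

The metric does not occur in (\ref{hom}) or (\ref{BD}). These equations keep
their form under {\it every} linear change of $q$, provided that $\tau$ and
the argument $\xi$ of $K(\xi)$ transform like $\partial$. Equation (\ref{dU})
changes only by a constant factor, the same for all $K$. We may therefore use
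any linear coordinates
\[
q=(u,v,w),\qquad \xi=(a,b,c).
\]
Angle brackets denote linear span. A space of quadratic forms of dimension 2,
3 or 4 is called a pencil, a net or a web.

\section{Existence of a singular pencil}\label{pencil}

We prove that {\it in suitable linear coordinates $\K$ contains one of}
\begin{equation}\label{three}
\spn{a^2,ab},\qquad \spn{a^2,b^2},\qquad \spn{ab,ac}.
\end{equation}
Suppose that it does not, and take independent $K_1,K_2,K_3\in\K$. Put
$X_{jk}=\nabla K_j\times\nabla K_k$, where $\nabla$ is the gradient in $\xi$.
A pencil with a common factor has the first or third form in (\ref{three}). A
pencil of forms in two variables has the first or second. Our supposition
thus has two consequences.
\begin{itemize}
\item[(i)] Any two independent members of $\K$ are coprime.
\item[(ii)] The $X_{jk}$ have no common zero $\xi\ne0$. Indeed, at such a
point the vectors $K_l\xi$ would span at most a line. Then $K\xi=0$ for a
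pencil of forms $K$, and these would be forms in two variables.
\end{itemize}

Let $I$ be the ideal of polynomials $F(\xi)$ with $F(\partial)\tau=0$.
Applying an arbitrary $F(\partial)$ to $q\cdot\tau=0$ gives
\begin{equation}\label{leib}
q\cdot F(\partial)\tau+(\nabla F)(\partial)\cdot\tau=0 .
\end{equation}
So $(\nabla F)(\partial)\cdot\tau=0$ for $F\in I$. The same holds for
$F\in\K$, by (\ref{BD}). By Cramer's rule, the Jacobian of any three
polynomials taken from $I\cup\K$ lies in $I$. In other words, each derivation
$X_{jk}\cdot\nabla$ maps both $I$ and $\K$ into $I$.

Let $\xi$ be a common zero of $I$. By Taylor's formula, $K_1,K_2,K_3$ are
constant along the integral curve of each $X_{jk}$ through $\xi$. Suppose
they do not all vanish at $\xi$. After a change of basis their values are
$0,0,1$. By (ii), one of the integral curves is not a point, so the equations
$K_1=K_2=0$, $K_3=1$ have infinitely many solutions. By (i) and B\'ezout's
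theorem they have at most eight. Hence every $K_l$ vanishes on the zero set
of $I$, and by the Nullstellensatz a power of every $K_l$ lies in $I$.

We can therefore choose a product $F$ of the $K_l$, possibly empty, of
greatest degree such that $\sigma=F(\partial)\tau\ne0$. Then
\[
K_l(\partial)\sigma=0,\qquad (K_l\partial)\cdot\sigma=0,\qquad q\cdot\sigma=0 .
\]
The last equation follows from (\ref{leib}), because $\nabla F$ is a
polynomial combination of the $\nabla K_l$. The curl
$\omega=\partial\times\sigma$ satisfies
\[
(K_l\partial)\times\omega
=\partial\big((K_l\partial)\cdot\sigma\big)-K_l(\partial)\sigma=0 .
\]
So the expression $(K_j\partial)_r(K_k\partial)_s\,\omega_t$ is symmetric in
$r,t$ and in $s,t$, and hence also in $r,s$. This says that every component
of every $X_{jk}(\partial)$ annihilates $\omega$. By (ii) and the
Nullstellensatz, all derivatives of $\omega$ of high order vanish. Thus
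$\omega$ is a polynomial. It is homogeneous of negative degree, so
$\omega=0$. Finally, $\sigma$ has degree $d\le-2$, and
\[
0=\partial(q\cdot\sigma)=\sigma+(q\cdot\partial)\sigma=(1+d)\sigma .
\]
This contradiction proves the assertion.

\section{Solution of the torque equations}\label{solve}

By homogeneity we may work on $w=1$, near a generic point. There
\[
\tau_3=-u\tau_1-v\tau_2,\qquad \theta=(-dv,\ du,\ u\,dv-v\,du),
\]
and (\ref{eq}) gives
\begin{equation}\label{chart}
\begin{aligned}
e_{13}&=-\tfrac32\tau_1-ue_{11}-ve_{12},\qquad
e_{23}=-\tfrac32\tau_2-ue_{12}-ve_{22},\\
e_{33}&=3(u\tau_1+v\tau_2)+u^2e_{11}+2uve_{12}+v^2e_{22}.
\end{aligned}
\end{equation}
Equation (\ref{BD}) is obtained from $K$ by replacing $a^2,ab,\dots$ with
$e_{11},e_{12},\dots$. If $e_{12}=0$, a binary form $B(b,c)$ contributes
\begin{equation}\label{B}
P\,\partial_v\tau_2+\tfrac32P'\tau_2
+\tfrac12P''(3u\tau_1+u^2\partial_u\tau_1),\qquad P(v)=B(1,-v).
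\end{equation}
We take the pencils (\ref{three}) in turn. In each case the functions $U_K$
are found by integrating (\ref{dU}).

\subsection*{The first pencil}

Suppose $a^2,ab\in\K$. The equations $e_{11}=e_{12}=0$ give
\[
\tau_1=f(v),\quad \tau_2=g(v)-uf'(v),\qquad
U_{a^2}=-\int f\,dv,\quad U_{ab}=\frac12\Big(uf-\int g\,dv\Big).
\]
Modulo the pencil, any form is $B(b,c)+\kappa ac$. By (\ref{chart}) and
(\ref{B}) it belongs to $\K$ if and only if
\begin{equation}\label{ode}
2Pf''+3P'f'-3P''f=0,\qquad 2Pg'+3P'g=3\kappa f .
\end{equation}

First let $\dim\K=3$. We may rescale $a,b,c$, add a multiple of $a$ to $b$,
and add multiples of $a$ and $b$ to $c$. If the third form contains $c^2$,
completing the square reduces it to $c^2$ or $b^2+c^2$. If it contains $bc$
but not $c^2$, it factors modulo the pencil and reduces to $bc$. Otherwise it
reduces to $b^2+4ac$, $ac$ or $b^2$.

The case $b^2$ does not occur. It gives $f=\alpha v+\beta$ and $g=\gamma$, so
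that $\gamma\tau_1-\beta\tau_2+\alpha\tau_3=0$. The three remaining $e_{i3}$
are constant multiples of the $\tau_i$, so they are dependent and $\dim\K=4$.
For the other five forms, the general solution of (\ref{ode}) is as follows.

\begin{itemize}
\item[\sys{N1}] $\spn{a^2,ab,c^2}$. Here $P=v^2$,
$f=2\alpha v+2\beta v^{-3}$, $g=4\gamma v^{-3}$, and
\[
U_{a^2}=-\alpha v^2+\frac{\beta}{v^2},\quad
U_{ab}=\alpha uv+\frac{\beta u}{v^3}+\frac{\gamma}{v^2},\quad
U_{c^2}=\frac{4\beta u^2}{v^2}+\frac{4\gamma u}{v}.
\]
\item[\sys{N2}] $\spn{a^2,ab,b^2+c^2}$. Here $P=1+v^2=\rho^2$,
$f=2\alpha v+2\beta(1+2v^2)/\rho$, $g=-2\gamma\rho^{-3}$, and
\begin{gather*}
U_{a^2}=-\alpha v^2-2\beta v\rho,\qquad
U_{ab}=\alpha uv+\frac{\beta u(1+2v^2)+\gamma v}{\rho},\\
U_{b^2+c^2}=-\alpha u^2-\frac{2u(\beta uv+\gamma)}{\rho}.
\end{gather*}
\item[\sys{N3}] $\spn{a^2,ab,bc}$. Here $P=-v$,
$f=2\alpha+2\beta v^{-1/2}$, $g=\gamma v^{-3/2}$, and
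\begin{gather*}
U_{a^2}=-2\alpha v-4\beta\sqrt v,\qquad
U_{ab}=\alpha u+\frac{\beta u+\gamma}{\sqrt v},\\
U_{bc}=-\frac{\alpha u^2}2-\frac{u(\beta u+\gamma)}{\sqrt v}.
\end{gather*}
\item[\sys{N4}] $\spn{a^2,ab,b^2+4ac}$. Here $P=1$, $\kappa=4$,
$f=2\alpha v+2\beta$, $g=6\alpha v^2+12\beta v-2\gamma$, and
\begin{gather*}
U_{ab}=\alpha(uv-v^3)+\beta(u-3v^2)+\gamma v,\\
U_{b^2+4ac}=(u+v^2)\big(\alpha(3v^2-u)+8\beta v-2\gamma\big).
\end{gather*}
\item[\sys{N5}] $\spn{a^2,ab,ac}$. Here $f=0$ and $g$ is arbitrary, so
$U_{ab}=h(v)$ is an arbitrary function.
\end{itemize}

Now let $\dim\K=4$. We show that $\K$ contains $ac$ or $b^2$. Suppose
$ac\notin\K$. Then $f\ne0$, and the polynomials $P$ that occur form a
two-dimensional space. Read as an equation for $P$, the first equation in
(\ref{ode}) is of second order, so this space is its full solution space. By
Abel's formula the Wronskian is a nonzero multiple of $f$. Thus $f$ is a
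polynomial, of degree $n$ say.

Some nonzero $P$ has degree $m\le1$, and the leading terms give
$2n(n-1)+3mn=0$. Hence $f''=0$, and $P=1$ occurs, with $2g'=3\kappa f$. If
this $\kappa$ were nonzero, $g$ would be a polynomial of degree $n+1$. For a
non-constant $P$, the polynomial $2Pg'+3P'g$ would then have degree greater
than $n$, contrary to (\ref{ode}). So $b^2\in\K$.

If $ac\in\K$, a linear change of $b,c$ makes the fourth form $c^2$ or $bc$.
If $b^2\in\K$, completing the square or changing $a,b$ makes it $c^2$ or
$ac$. Up to exchanging $b$ and $c$, there are three webs.

\begin{itemize}
\item[\sys{W1}] $\spn{a^2,ab,b^2,c^2}$. This is \sys{N1} with $b^2$
adjoined, which imposes $\beta=\gamma=0$.
\item[\sys{W2}] $\spn{a^2,ab,ac,c^2}$. This is \sys{N1} with $ac$ adjoined.
In the variables $(a,c,b)$ it is \sys{N4} with $ac$ adjoined.
\item[\sys{W3}] $\spn{a^2,ab,ac,bc}$. This is \sys{N3} with $ac$ adjoined.
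In the variables $(a,\,b+c,\,i(b-c))$ it is \sys{N2} with $ac$ adjoined.
\end{itemize}
Adjoining $ac$ imposes $f=0$, that is, $\alpha=\beta=0$. For \sys{W1} we have
$\tau_3=0$, and for the other two $\tau_1=0$. So for each web a component of
$J$ is conserved.

From now on we assume that $\K$ contains no pencil equivalent to
$\spn{a^2,ab}$.

\subsection*{The second pencil}

Suppose $a^2,b^2\in\K$. Then $\tau_1=f(v)$ and $\tau_2=g(u)$. Also
$f'+g'\ne0$, because $ab\notin\K$.

Suppose a further member has no $c^2$ term. Modulo the pencil it is
$c(\lambda a+\mu b)+\kappa ab$. We have $\lambda\mu\ne0$, since otherwise it
would share a factor with $a^2$ or $b^2$. Scaling $a,b$ and shifting $c$
reduce it to $c(a+b)$. For $\phi=f+g$, equation (\ref{BD}) becomes
\[
3\phi+(u+v)(\phi_u+\phi_v)=0 .
\]
Applying $\partial_u\partial_v$ gives $f''(v)+g''(u)=0$, so $\phi$ is a
polynomial. But the displayed equation says that $(u+v)^{3/2}\phi$ is a
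function of $u-v$. Hence $\phi=0$, contrary to $f'+g'\ne0$.

Therefore $\dim\K=3$, and after completing the square the third form is
$c^2+2\kappa ab$. Its equation is
\begin{equation}\label{sq}
3(uf+vg)+(uv+\kappa)(f'+g')=0 .
\end{equation}
Applying $\partial_u\partial_v$ gives $vf''+4f'=-(ug''+4g')$. Both sides are
then constant, so
\[
f=2\beta v^{-3}-2\gamma v+f_0,\qquad g=-2\alpha u^{-3}+2\gamma u+g_0 .
\]
Now (\ref{sq}) reads $f_0u+g_0v+2\kappa(\alpha u^{-4}-\beta v^{-4})=0$. As
$f'+g'\ne0$, this gives $f_0=g_0=\kappa=0$.

\begin{itemize}
\item[\sys{N6}] $\spn{a^2,b^2,c^2}$, with
\[
U_{a^2}=\frac{\beta}{v^2}+\gamma v^2,\qquad
U_{b^2}=\frac{\alpha}{u^2}+\gamma u^2,\qquad
U_{c^2}=\frac{\alpha v^2}{u^2}+\frac{\beta u^2}{v^2}.
\]
\end{itemize}

\subsection*{The third pencil}

Suppose $ab,ac\in\K$. The equations $e_{12}=e_{13}=0$ give
\[
\tau_1=u^{-3/2}f(v),\qquad \tau_2=2u^{-1/2}f'(v)+g(v),
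\]
and $f\ne0$ because $a^2\notin\K$. Modulo the pencil, any member of $\K$ is
$\kappa a^2+B(b,c)$. Its equation has the term $-\frac32\kappa u^{-5/2}f$,
whereas (\ref{B}) involves only $u^{-1/2}$ and $u^0$. So $\kappa=0$.

A nonzero $B$ cannot be a square $\ell^2$, for then $\K$ would contain
$\spn{\ell^2,a\ell}$. Every pencil of binary forms contains a square, so
$\dim\K=3$ and we may take $B=bc$. By (\ref{B}), $f'$ and $g$ are multiples
of $v^{-3/2}$.

\begin{itemize}
\item[\sys{N7}] $\spn{ab,bc,ca}$. Here
$\tau_1=u^{-3/2}(\beta-\gamma v^{-1/2})$ and
$\tau_2=v^{-3/2}(\gamma u^{-1/2}-\alpha)$. For
$K=\lambda bc+\mu ca+\nu ab$,
\[
U_K=\alpha\,\frac{\lambda u-\mu v-\nu}{\sqrt v}
+\beta\,\frac{\mu v-\nu-\lambda u}{\sqrt u}
+\gamma\,\frac{\nu-\lambda u-\mu v}{\sqrt{uv}} .
\]
\end{itemize}

\subsection*{The choice of kinetic energy}

We have shown that $\K$ is one of these ten systems. The form $C$ is a member
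of $\K$ of rank two or three, and $V=U_C$.

Conversely, each of the seven nets has nonzero Jacobian, and $J_1,J_2,J_3$
are functionally independent on phase space. So a basis of any of the nets
gives three functionally independent constants of the motion. Each web
contains one of the nets. Thus every member $C$ of rank two or three gives a
superintegrable potential $U_C$.

It remains to normalize $C$ by linear changes that preserve $\K$. Scalings
are used throughout.
\begin{itemize}
\item In \sys{N1}--\sys{N4} write $C=\lambda a^2+\mu ab+\nu K$, where $K$ is
the third generator. In \sys{N1}, \sys{N2} and \sys{N4} the shift
$b\to b+sa$ removes $\lambda$ if $\nu=0$. In \sys{N1} it does so whenever
$\mu\ne0$.
\item If $\nu\ne0$, then $b\to b+sa$ removes $\mu$ in \sys{N2}, and
$c\to c+sa$ removes $\mu$ in \sys{N3}. In \sys{N4}, $c\to c+sa+tb$ removes
both $\lambda$ and $\mu$.
\item In \sys{N5}, $C=a\ell$ and we take $\ell$ as the new $b$. In \sys{N6}
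and \sys{N7} we permute the variables.
\item In \sys{W1} we change $a,b$ linearly.
\item In \sys{W2}, $C=a\ell+\nu c^2$. If $\ell$ involves $b$, we take it as
the new $b$. Otherwise we shift $c$ by a multiple of $a$.
\item In \sys{W3} we shift $b$ and $c$ by multiples of $a$, and exchange them
if necessary.
\end{itemize}
The outcome is Table \ref{forms}.

\begin{table}[ht]
\centering
\begin{tabular}{c||l|l}
$\K$ & rank two & rank three\\ \hline\hline
\sys{N1} & $ab,\quad a^2+c^2$ & $4ab+c^2$\\
\sys{N2} & $ab,\quad b^2+c^2$ & $a^2+b^2+c^2$\\
\sys{N3} & $ab,\quad a^2+2ab,\quad bc$ & $a^2+4bc$\\
\sys{N4} & $ab$ & $b^2+4ac$\\
\sys{N5} & $ab$ & none\\
\sys{N6} & $a^2+b^2$ & $a^2+b^2+c^2$\\
\sys{N7} & $ab,\quad ab+ca$ & $2bc+ca-ab$\\ \hline
\sys{W1} & $ab,\quad a^2+c^2$ & $4ab+c^2$\\
\sys{W2} & $ab,\quad a^2+c^2,\quad ac$ & $4ab+c^2$\\
\sys{W3} & $ab,\quad bc,\quad a(b+c)$ & $a^2+4bc$
\end{tabular}
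\caption{Normal forms of $C$ up to a factor: twenty of rank two and nine of
rank three.}\label{forms}
\end{table}

\section{Superintegrability in $E_{2,C}$}\label{plane}

Put $\zeta=x+iy$, $\bz=x-iy$ and $r=\sqrt{x^2+y^2}$. On the plane, the
coordinates $u,v,w$ are affine functions of $x,y$, and the matrix of $C$ is
the Gram matrix of their gradients. For each entry of rank two we give
functions $(u,v,w)$ with the required Gram matrix, up to a factor.
Substituting $u/w$ and $v/w$ into $U_C$ gives $V$. We rescale the parameters
$\alpha,\beta,\gamma$ and drop additive constants.

The nets give twelve families.
{\small
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|l|l|l|l}
 & \K & C & (u,v,w) & V\\ \hline
\text{\sys{E1}} & \text{N6} & a^2+b^2 & (x,y,1) &
 \ds\frac\alpha{x^2}+\frac\beta{y^2}+\gamma(x^2+y^2)\\
\text{\sys{E2}} & \text{N1} & a^2+c^2 & (x,1,y) &
 \ds\frac\alpha{y^2}+\beta(4x^2+y^2)+\gamma x\\
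\text{\sys{E7}} & \text{N2} & ab & (\zeta,\bz,i) &
 \ds\alpha\zeta\bz+\frac{\beta\zeta(2\bz^2-1)+\gamma\bz}{\sqrt{\bz^2-1}}\\
\text{\sys{E8}} & \text{N1} & ab & (\zeta,\bz,1) &
 \ds\alpha\zeta\bz+\frac{\beta\zeta}{\bz^3}+\frac\gamma{\bz^2}\\
\text{\sys{E9}} & \text{N3} & a^2+2ab & (-iy,\bz,1) &
 \ds\alpha x+\frac{\beta(x+\bz)+\gamma}{\sqrt{\bz}}\\
\text{\sys{E10}} & \text{N4} & ab & (2\zeta,\bz,1) &
 \alpha(\zeta\bz-\frac12\bz^3)+\beta(\zeta-\frac32\bz^2)+\gamma\bz\\
\text{\sys{E11}} & \text{N3} & ab & (\zeta,\bz,1) &
 \ds\alpha\zeta+\frac{\beta\zeta+\gamma}{\sqrt{\bz}}\\
\text{\sys{E15}} & \text{N5} & ab & (\zeta,\bz,1) &
 h(\bz),\quad h\text{ arbitrary}\\
\text{\sys{E16}} & \text{N2} & b^2+c^2 & (1,x,y) &
 \ds\frac\alpha{y^2}+\frac{\beta x}{ry^2}+\frac\gamma r\\
\text{\sys{E17}} & \text{N3} & bc & (1,\bz,\zeta) &
 \ds\frac\alpha{\zeta^2}+\frac\beta{\zeta r}+\frac\gamma r\\
\text{\sys{E19}} & \text{N7} & ab+ca & (\zeta,\bz+2,\bz-2) &
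 \ds\frac{\alpha\bz}{\sqrt{\bz^2-4}}+\frac\beta{\sqrt{\zeta(\bz-2)}}
 +\frac\gamma{\sqrt{\zeta(\bz+2)}}\\
\text{\sys{E20}} & \text{N7} & ab & (\zeta,\bz,1) &
 \ds\frac\alpha{\sqrt{\bz}}+\frac\beta{\sqrt\zeta}+\frac\gamma r
\end{array}
\]}

By the description of the webs in Section \ref{solve}, the other eight
families are single terms of these.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l|l}
 & \K & C & \text{term of} & V\\ \hline
\text{\sys{E3}} & \text{W1} & ab & \text{E8} & \alpha(x^2+y^2)\\
\text{\sys{E4}} & \text{W2} & ac & \text{E10} & \gamma\bz\\
\text{\sys{E5}} & \text{W2} & a^2+c^2 & \text{E2} & \gamma x\\
\text{\sys{E6}} & \text{W1} & a^2+c^2 & \text{E2} & \alpha/y^2\\
\text{\sys{E12}} & \text{W3} & a(b+c) & \text{E7} & \gamma\bz/\sqrt{\bz^2-1}\\
\text{\sys{E13}} & \text{W3} & ab & \text{E11} & \gamma/\sqrt{\bz}\\
\text{\sys{E14}} & \text{W2} & ab & \text{E8} & \gamma/\bz^2\\
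\text{\sys{E18}} & \text{W3} & bc & \text{E17} & \gamma/r
\end{array}
\]

We must still account for other choices of $(u,v,w)$. Two choices with
proportional Gram matrices differ by a linear map that preserves $C$ up to a
factor. This map preserves the kernel of the Gram form, which consists of the
constant functions. Up to a scalar it is therefore a similarity of the plane.

Each family is preserved by scalings $(\zeta,\bz)\to(s\zeta,t\bz)$ with any
prescribed value of $st\ne0$. Take $t=1$ for \sys{E7}, \sys{E12} and
\sys{E19}, $s=t^2$ for \sys{E10}, and $s=t$ for the rest. A scaling of the
right size turns the similarity into an isometry. Hence the list is complete
up to isometry.

These are the families of \cite{KKPM}. There \sys{E4} and \sys{E6} appear
reflected, and \sys{E7} and \sys{E12} contain a nonzero constant that a
rotation normalizes. The bases used there for \sys{E7}, \sys{E16} and
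\sys{E20} are converted to ours by
\[
\frac1{R(\bz+R)^2}=\frac{2\bz^2-1}{R}-2\bz,\qquad
\frac1{x\pm r}=\frac{\pm r-x}{y^2},\qquad
\sqrt{x\pm r}=\frac{\sqrt\zeta\pm\sqrt{\bz}}{\sqrt2},
\]
where $R=\sqrt{\bz^2-1}$.

\section{Superintegrability on the complex two-sphere}\label{sphere}

Now $u,v,w$ are linear functions of $x,y,z$, and the matrix of $C$ is the Gram
matrix of their gradients in $\mathbb C^3$. Two choices with proportional Gram
matrices differ by an element of $O(3,\mathbb C)$ and a scalar. The scalar
does not affect $u/w$ and $v/w$, so one choice for each entry of rank three
suffices. Using $\zeta\bz+z^2=1$, we obtain six families from the nets.
{\small
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|l|l|l}
 & \K & (u,v,w) & V\\ \hline
\text{\sys{S1}} & \text{N4} & (\zeta,z,\bz) &
 \ds\frac{\alpha(1-4z^2)}{\bz^4}+\frac{\beta z}{\bz^3}+\frac\gamma{\bz^2}\\
\text{\sys{S2}} & \text{N1} & (\zeta,\bz,z) &
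 \ds\frac\alpha{z^2}+\frac{\beta\zeta}{\bz^3}+\frac\gamma{\bz^2}\\
\text{\sys{S4}} & \text{N3} & (z,\zeta,\bz) &
 \ds\frac\alpha{\bz^2}+\frac\beta{\bz r}+\frac{\gamma z}r\\
\text{\sys{S7}} & \text{N2} & (x,y,z) &
 \ds\frac\alpha{z^2}+\frac{\beta y}{z^2\sqrt{y^2+z^2}}
 +\frac{\gamma x}{\sqrt{y^2+z^2}}\\
\text{\sys{S8}} & \text{N7} & (\zeta,z+iy,z-iy) &
 \ds\frac{\alpha x}{\sqrt{y^2+z^2}}+\frac{\beta(\zeta-z)}{\sqrt{\zeta(z-iy)}}
 +\frac{\gamma(\zeta+z)}{\sqrt{\zeta(z+iy)}}\\
\text{\sys{S9}} & \text{N6} & (x,y,z) &
 \ds\frac\alpha{x^2}+\frac\beta{y^2}+\frac\gamma{z^2}
\end{array}
\]}

The webs again give single terms.
\begin{itemize}
\item[\sys{S3}] $V=\alpha/z^2$, from \sys{W1}. This is a term of \sys{S2}.
\item[\sys{S5}] $V=\gamma/\bz^2$, from \sys{W2}. This is a term of \sys{S2}.
\item[\sys{S6}] $V=\gamma z/r$, from \sys{W3}. This is a term of \sys{S4}.
\end{itemize}
All entries of Table \ref{forms} are now accounted for. The families are
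shown to be inequivalent in Appendix \ref{inv}, and with that the
classification is proved.

\section{Conclusions}

The superintegrable potentials on the two spaces come from seven nets and
three webs of conics. The metric enters only at the last step, as the choice
of a member of the system. A smooth conic gives the sphere and a pair of lines
gives the plane. For example, \sys{S4}, \sys{E9}, \sys{E11} and \sys{E17} all
come from one integration, that of \sys{N3}.

The proof is short because the torque equations have constant coefficients
and are covariant under $GL(3,\mathbb C)$. The coefficients allow the
algebraic argument of Section \ref{pencil}, which takes the place of the
integrability conditions in earlier treatments. The covariance leaves no
continuous moduli in the normal forms. Degenerate potentials need no separate
theory: the one-parameter families are the webs, and the exceptional family
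\sys{E15} is the net of conics containing a fixed line.

We have not repeated the Poisson algebras and the tables of separable
coordinates in \cite{KKPM}. They are computed from the list and play no part
in its proof.

\appendix
\section{Invariants of the families}\label{inv}

The linear equivalence class of the pair $(\K,C)$ is an isometry invariant of
$V$. We first check that, for a generic member of each family, $\K$ is exactly
the system listed. For the webs this follows from $\dim\K\le4$. For \sys{N5},
(\ref{ode}) allows a fourth form only if $g$ is a multiple of some $P^{-3/2}$.

For the other nets take $\alpha\beta\gamma\ne0$. If $\K$ were a web, the
components of $\tau$ would be linearly dependent. In \sys{N6} and \sys{N7}
they involve different monomials. In \sys{N1}--\sys{N4}, a relation
$n\cdot\tau=0$ with $n\ne0$ reads
\[
(n_2-n_3v)f'+n_3f=0,\qquad n_1f+(n_2-n_3v)g=0 .
\]
This forces $f=0$ or $g$ constant, and neither holds.

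The ten systems are inequivalent. Up to factors, the nets \sys{N6}, \sys{N1}
and \sys{N7} contain three, two and no squares, and the other four contain
one. Those four are distinguished by $\det(\lambda a^2+\mu ab+\nu K)$. For
\sys{N2}, \sys{N3}, \sys{N4} and \sys{N5} it is proportional to
\[
\nu(4\lambda\nu-\mu^2),\qquad \lambda\nu^2,\qquad \nu^3,\qquad 0 .
\]
The webs \sys{W1}, \sys{W2} and \sys{W3} have no, one and two base points.

Each system has at most one entry of rank three. For an entry
$C=\ell_1\ell_2$ of rank two, consider the unordered pair of numbers
$\dim\{\ell:\ell\ell_i\in\K\}$, $i=1,2$. For the systems with more than one
such entry the pairs are as follows.
\[
\begin{array}{l|lll}
\text{N1} & \text{E8}\ (2,1) & \text{E2}\ (1,1)\\
\text{N2} & \text{E7}\ (2,1) & \text{E16}\ (1,1)\\
\text{N3} & \text{E11}\ (2,2) & \text{E9}\ (2,1) & \text{E17}\ (2,1)\\
\text{N7} & \text{E20}\ (2,2) & \text{E19}\ (2,1)\\
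\text{W1} & \text{E3}\ (2,2) & \text{E6}\ (1,1)\\
\text{W2} & \text{E14}\ (3,1) & \text{E5}\ (2,2) & \text{E4}\ (3,2)\\
\text{W3} & \text{E13}\ (3,2) & \text{E18}\ (2,2) & \text{E12}\ (3,1)
\end{array}
\]
Only \sys{E9} and \sys{E17} remain to be separated. The unique square $a^2$
in \sys{N3} shares a factor with $C$ for \sys{E9}, but not for \sys{E17}.

\end{document}
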